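\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}

\title[Blocked sides and the maximum number of holes]{Blocked sides and the maximum number of holes in planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sets of $n$ points in the plane with no empty convex $\ell$-gon. For all $\ell\geq 13$ and $3\le k<\ell$, we prove that the maximum number of empty convex $k$-gons in such a set is $n^{\min\{k,\lfloor(\ell-1)/2\rfloor\}}$ up to a polylogarithmic factor. This determines the exponent in a problem of Suk and Zhou for every $k\geq 12$. We also construct sets with no empty convex $13$-gon whose convex hull has an almost linear number of vertices.
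\end{abstract}
\maketitle

\section{Introduction}

\subsection{Holes}
Let $P\subset\R^2$ be a finite set in \emph{general position}, i.e. with no three collinear points. A \emph{$k$-hole} of $P$, $k\geq3$, is a convex $k$-gon with vertices in $P$ which contains no other point of $P$. We denote the number of $k$-holes by $h_k(P)$.

Erd\H{o}s asked whether every large set has a $k$-hole. Harborth (\cite{Har}) proved this for $k=5$, and Gerken (\cite{Ger}) and Nicol\'as (\cite{Nic}) proved it for $k=6$. On the other hand, Horton (\cite{Hor}) constructed arbitrarily large sets with no $7$-hole. The minimum of $h_k(P)$ over $n$-point sets has been studied extensively (see \cite{BV,AMS} and the references there).

\subsection{Many holes without a large one}
The maximum of $h_k(P)$ is attained by sets in convex position. The problem becomes nontrivial when large holes are forbidden. For $\ell\geq7$ and $3\leq k<\ell$, let
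$$M(k,\ell;n):=\max\{h_k(P): |P|\leq n,\ h_\ell(P)=0\}.$$
Suk--Zhou (\cite{SZ}) initiated the study of $M(k,k+1;n)$. They proved that for every fixed $k\geq 6$,
\begin{equation}\label{eq:SZ}
 \Big(\frac{c_1}{k}\Big)^{\lfloor k/3\rfloor}n^{\lfloor k/3\rfloor}\leq M(k,k+1;n)\leq \Big(\frac{c_2}{k}\Big)^{\lceil k/2\rceil}n^{\lceil k/2\rceil},
\end{equation}
where $c_1,c_2>0$ are absolute constants. The problem with two parameters was formulated by Andri\v{c}\'ik--Dom\'anyov\'a--D\v{z}avoronok--D\v{z}uklevski--\v{S}afr\'anek (\cite{AD}), who also concentrate on $\ell=k+1$. To our knowledge, the exponents in (\ref{eq:SZ}) are the best ones obtained so far.

\subsection{Statement of Results}
Our main result gives the exponent of $M(k,\ell;n)$ for all $k$ as soon as $\ell\geq13$.

\begin{theorem}\label{thm:main}
Let $\ell\geq7$ and $3\leq k<\ell$, and put $t=\min\{k,\lfloor(\ell-1)/2\rfloor\}$. There are constants $c,C>0$, depending only on $\ell$, such that the following hold for all large $n$.
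\begin{enumerate}[(i)]
 \item $M(k,\ell;n)\leq Cn^t$.
 \item If $\ell\geq13$, then $M(k,\ell;n)\geq c\,(n/\log n)^t$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:SZ}
For every fixed $k\geq12$, we have $M(k,k+1;n)=n^{\lfloor k/2\rfloor-o(1)}$.
\end{corollary}

\begin{remark}
Thus the lower exponent in (\ref{eq:SZ}) is improved for every $k\geq12$, and the upper exponent is improved for every odd $k\geq7$. We do not determine the exponent for $6\leq k\leq 11$ (see Question \ref{q1}).
\end{remark}

The lower bound rests on the fact that a set without large holes can have a very large convex hull.

\begin{theorem}\label{thm:hull}
For every $m\geq3$, there is a set of at most $m(1+\log_2m)$ points in general position which has no $13$-hole and whose convex hull has at least $m$ vertices.
\end{theorem}

For larger $\ell$, the logarithm can be replaced by much smaller functions. Let $\lambda_1(n)=\lceil\log_2n\rceil$, and let $\lambda_{r+1}(n)$ be the number of times that $\lambda_r$ must be applied to $n$ to reach a value at most $1$. These functions form the inverse Ackermann hierarchy, and $\lambda_2$ is the iterated logarithm $\log^*$.

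\begin{theorem}\label{thm:ackermann}
Let $r\geq2$ and $\ell\geq4r+15$. Then Theorem \ref{thm:main}(ii) holds with $\lambda_r(n)$ in place of $\log n$.
\end{theorem}

\subsection{Related results}
Lemma \ref{lem:extension} is a planar version of an idea from the work of Pan (\cite{Pan}) on saddle connection graphs of half-translation surfaces. Pan enlarges an empty convex polygon by pushing one of its sides along a strip until a marked point is met. Strict convexity is kept unless the polygon is trapped in a cylinder, so the failure of an extension is a strong constraint on the polygon. Similar constraints appear in our two bounds. For the upper bound, each side across which a hole cannot be extended removes one degree of freedom. For the lower bound, we build a set in which every hole is trapped by four straight walls. No theorem about flat surfaces is needed.

Alternating sums of the numbers $h_k(P)$ were studied by Ahrens--Gordon--McMahon (\cite{AGM}), Edelman--Reiner (\cite{ER}) and Pinchasi--Radoi\v{c}i\'c--Sharir (\cite{PRS}). Lemma \ref{lem:signed} is a variant of the moment identities in \cite{PRS}. The case of Theorem \ref{thm:main}(i) in which $k=\ell-1$ is even is contained in (\ref{eq:SZ}).

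The construction combines several known devices. Perturbing the rows and columns of a grid into Horton sets goes back to Valtr (\cite{Val}, see also \cite{BV,CL}). Grids with rapidly growing coordinates are used by Bukh--Matou\v{s}ek--Nivasch (\cite{BMN}). Our subsets of the grid are the interval families that Yao (\cite{Yao}) and Alon--Schieber (\cite{AS}) use for range queries. Finally, we place flat clusters around a convex polygon. With Horton sets as clusters, this gives one factor of $n$ for every three vertices, which is the lower exponent in (\ref{eq:SZ}). Our clusters need only two vertices each.

\subsection{Outline}
Section \ref{sec:prelim} contains the extension lemma and the facts we need about Horton sets. Theorem \ref{thm:main} is proved in three steps.
\begin{itemize}
 \item[Step 1.] (\S\ref{sec:upper}) We count holes with many blocked sides (Proposition \ref{prop:blocked}). A signed form of the extension lemma then gives the upper bound.
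 \item[Step 2.] (\S\ref{sec:patterns}) We fill a convex chain with points of a stretched grid, chosen by a binary tree, and show that no large hole remains (Proposition \ref{prop:twelve}). This proves Theorem \ref{thm:hull}.
 \item[Step 3.] (\S\ref{sec:lower}) We arrange copies of this set around a circle, with the added points hidden behind the chains (Proposition \ref{prop:circle}). This gives the lower bound.
\end{itemize}
Theorem \ref{thm:ackermann} is proved in Section \ref{sec:small}, and Section \ref{sec:questions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
We identify a hole with its set of vertices. Any three or more vertices of a hole form a hole, so a set with no $\ell$-hole has no larger hole.
\end{convention}

\subsection{Extension across a side}
Let $Q$ be a convex polygon and $e$ a side of $Q$. The line of $e$ bounds two open half-planes. A point is \emph{inside} $e$ if it lies in the one containing the interior of $Q$, and \emph{outside} $e$ if it lies in the other one.

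\begin{definition}[Blocked side]
The \emph{beam} of $e$ is the set of points which are outside $e$ and inside every other side of $Q$. A side of a hole of $P$ is \emph{blocked} if its beam contains no point of $P$.
\end{definition}

The sides visible from a point outside $Q$ are consecutive. Hence a point lies in the beam of $e$ as soon as it is outside $e$ and inside the two adjacent sides. The following planar counterpart of the admissible extension in \cite{Pan} explains the terminology.

\begin{lemma}[Extension]\label{lem:extension}
A side $e$ of a hole $Q$ is blocked if and only if no hole with one more vertex can be obtained by attaching a triangle to $Q$ along $e$.
\end{lemma}
\begin{proof}
The new vertex of such a hole lies in the beam. Conversely, suppose that the beam meets $P$. Push the line of $e$ outwards until it first meets a point $p\in P$ of the beam. The triangle spanned by $e$ and $p$ contains no other point of $P$, and its union with $Q$ is convex with one more vertex.
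\end{proof}

\subsection{Horton sets}
Consider a finite set with distinct abscissae, listed from left to right. It is a \emph{Horton set} if it has at most one point, or if the points of even index and the points of odd index form two Horton sets, one of which is high above the other. Here $X$ is \emph{high above} $Y$ if every line through two points of $X$ passes above $Y$, and every line through two points of $Y$ passes below $X$.

Horton sets in general position exist with any prescribed abscissae: construct the two halves inductively and move one of them far upwards. Being a Horton set is an open condition.

A \emph{$4$-cup} (resp. \emph{$4$-cap}) consists of four points on the graph of a strictly convex (resp. concave) function.

\begin{theorem}[\cite{Hor}, {\cite[\S3.2]{Mat}}]\label{thm:horton}
A Horton set has no $7$-hole. For each of its $4$-cups (resp. $4$-caps), some point of the set lies vertically above (resp. below) the polygonal line which joins the four points from left to right.
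\end{theorem}

\section{Holes with blocked sides}\label{sec:upper}

This section establishes Theorem \ref{thm:main}(i). Let $P$ be a set of $n\geq3$ points in general position. After a rotation, its points have distinct abscissae.

For $r\geq2$, let $\T_r$ be the set of pairs $(Q,E)$ such that
\begin{itemize}
 \item $Q$ is a hole of $P$, and $E$ is a set of $r$ sides of $Q$;
 \item every vertex of $Q$ is an endpoint of a side in $E$;
 \item every side of $Q$ which is not in $E$ is blocked.
\end{itemize}

\begin{proposition}\label{prop:blocked}
We have $|\T_r|\leq C_rn^r$, where $C_r$ depends only on $r$.
\end{proposition}
\begin{proof}
Let $(Q,E)\in\T_r$. Label the vertices $v_1,\dots,v_j$ in cyclic order, where $j\leq 2r$ and $v_{j+1}=v_1$. We take $v_1$ to be the leftmost vertex, and we choose the orientation so that $v_jv_1\in E$. Let
$$N=\{i: v_iv_{i+1}\notin E\}\subset\{1,\dots,j-1\}.$$
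Then $|N|=j-r$, and $N$ contains no two consecutive integers.

Record $j$, $N$, the orientation, and the $r$ vertices which are not of the form $v_{i+1}$ with $i\in N$. There are at most $C_rn^r$ possible records. We show that the record determines the other vertices, in increasing order of their indices.

Let $i\in N$, and put $a=v_i$, $v=v_{i+1}$, $b=v_{i+2}$. The vertices $v_1,\dots,v_i$ are known by induction, and $b$ is recorded because $i+1\notin N$. The orientation tells us on which side of the line $ab$ the point $v$ lies. Call $c\in P$ a \emph{candidate} if
\begin{itemize}
 \item $c$ lies on that side of $ab$, and the triangle $abc$ is a hole;
 \item $c$ is inside $v_{i-1}v_i$ when $i\geq2$, and $c$ is to the right of $v_1$ when $i=1$.
\end{itemize}
The set of candidates is determined by the known data, and it contains $v$. We claim that $v$ is the candidate with the largest angle $\angle bac$.

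Suppose that a candidate $c$ satisfies $\angle bac>\angle bav$. Then $c$ is outside the side $av$. Since $v$ does not lie in the triangle $abc$, we have $\angle abc<\angle abv$. Hence $c$ is inside the side $vb$.

The point $c$ is also inside the other side of $Q$ at $a$. For $i\geq2$, this is part of the definition. For $i=1$, the rays from $v_1$ to $v_j,b,v,c$ all point to the right, and their slopes are monotone in this order. So $c$ and $v$ are on the same side of the line $v_1v_j$.

Therefore $c$ lies in the beam of $av$. This is impossible because $av$ is blocked, and the claim follows.
\end{proof}

Suppose that $P$ has no $(k+1)$-hole. By Lemma \ref{lem:extension}, all sides of every $k$-hole are blocked, so Proposition \ref{prop:blocked} with $r=\lceil k/2\rceil$ recovers the upper exponent in (\ref{eq:SZ}). To go further, we sum over all extensions with signs. Only the blocked configurations survive.

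\begin{lemma}[Signed extension]\label{lem:signed}
Let $\Sigma_r=\sum_{j\geq3}(-1)^j\binom jr h_j(P)$. Then $|\Sigma_0|,|\Sigma_1|\leq n^2$, and $|\Sigma_r|\leq|\T_r|$ for $r\geq2$.
\end{lemma}
\begin{proof}
Let $Q$ be a convex polygon with $j$ vertices, all in $P$. The subsets $X\subset P$ with $\conv X=Q$ consist of the vertices of $Q$ and an arbitrary set of points of $P$ interior to $Q$. Hence
\begin{equation}\label{eq:cancel}
 \sum_{X\subset P:\ \conv X=Q}(-1)^{|X|}=
 \begin{cases}(-1)^j&\text{if $Q$ is a hole,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Summing $(-1)^{|X|}$ over all $X\subset P$ gives $0=1-n+\binom n2+\Sigma_0$, which proves the case $r=0$.

For $r=1$, fix a segment $pq$ and one of the two open half-planes bounded by its line. Let $U$ be the set of points of $P$ in this half-plane. By (\ref{eq:cancel}), the signed number of holes which have $pq$ as a side and lie on the chosen side of it is $\sum_{\emptyset\neq A\subset U}(-1)^{|A|}\in\{0,-1\}$. There are $n(n-1)$ choices, so $|\Sigma_1|\leq n^2$.

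Now let $r\geq2$. Fix a set $E$ of $r$ segments which are sides of a common hole. Let $V$ be the set of their endpoints. Then $\conv V$ is a hole which has the members of $E$ among its sides. Let $U$ be the set of points of $P$ which are inside every member of $E$.

A subset $X\subset P$ has all members of $E$ as sides of its convex hull if and only if $V\subset X\subset V\cup U$. By (\ref{eq:cancel}), the signed number of holes which have all members of $E$ as sides is
$$\sum_{A\subset U}(-1)^{|V|+|A|}.$$
This sum vanishes unless $U=\emptyset$. If $U=\emptyset$, it equals $\pm1$, and every side of $\conv V$ not in $E$ is blocked, so that $(\conv V,E)\in\T_r$. Summing over $E$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $s=\lfloor(\ell-1)/2\rfloor\geq3$, and suppose that $P$ has no $\ell$-hole. Then $h_j(P)=0$ for $j\geq2s+2$. For $j\leq s$ we have $h_j(P)\leq n^j$, which settles the case $k\leq s$.

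By Proposition \ref{prop:blocked} and Lemma \ref{lem:signed}, $\Sigma_r=O(n^s)$ for $0\leq r\leq s$. Removing the terms with $j\leq s$, we obtain
$$\sum_{j=s+1}^{2s+1}\binom jr(-1)^jh_j(P)=O(n^s),\qquad r=0,1,\dots,s,$$
with constants depending only on $s$. This is a system of $s+1$ linear equations in the $s+1$ unknowns $(-1)^jh_j(P)$. The polynomials $\binom xr$, $0\leq r\leq s$, form a basis of the polynomials of degree at most $s$, and they are evaluated at $s+1$ distinct points. So the matrix is invertible, and $h_j(P)=O(n^s)$ for $s+1\leq j\leq2s+1$.
\end{proof}

\section{Long chains without large holes}\label{sec:patterns}

Here we prove Theorem \ref{thm:hull}. We first work with sets which have many collinear points, and then perturb them.

\subsection{Patterns}
Fix $m\geq3$. For integers $1\leq x\leq y\leq m$, we write
$$\langle x,y\rangle:=(x,m^y)\in\R^2,$$
and we say that this point lies in \emph{column} $x$ and \emph{row} $y$.

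\begin{definition}[Pattern]
A \emph{pattern of order $m$} is a set $F$ of points $\langle x,y\rangle$ which contains the points $z_x:=\langle x,x\rangle$ for all $1\leq x\leq m$. The points $z_1,\dots,z_m$ form the \emph{chain} of $F$.
\end{definition}

The chain lies on the graph of the strictly convex function $x\mapsto m^x$. Every other point of $F$ lies vertically above a point of the chain. In particular,
\begin{equation}\label{eq:support}
 F\setminus\{z_x,z_{x+1}\}\ \text{ lies strictly above the line }z_xz_{x+1}.
\end{equation}

\begin{definition}[Weak hole]
A subset $H\subset F$ is a \emph{weak hole} if no point of $F$ lies in the interior of $\conv H$, and every row and every column contains at most three points of $H$. Let $\kappa(F)$ be the largest size of a weak hole.
\end{definition}

A \emph{cluster} is the image of a pattern under an invertible affine map. Its rows, columns and coordinates are those of the pattern.

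\begin{lemma}[Perturbation]\label{lem:perturb}
Let $P_0$ be a finite disjoint union of clusters and single points. There is an injective map $p\mapsto p'$ from $P_0$ onto a set $P$ in general position which preserves the orientation of every non-collinear triple, and which has the following properties. If the image of $H\subset P_0$ is a hole of $P$, then
\begin{enumerate}[(i)]
 \item no point of $P_0$ lies in the interior of $\conv H$;
 \item for every row or column $R$ of a cluster, $|H\cap R|\leq6$, and $|H\cap R|\leq 3$ if $H$ has a point off the line of $R$.
\end{enumerate}
In particular, if $H$ is contained in a cluster with pattern $F$, then $|H|\leq\max\{6,\kappa(F)\}$.
\end{lemma}
\begin{proof}
In each cluster, write $p=(p_1,p_2)$ in the coordinates of its pattern. Choose numbers $\eta(p)$ such that the points $(p_1,\eta(p))$ form a Horton set as $p$ runs through any one row. Choose numbers $\xi(p)$ such that the points $(p_2,\xi(p))$ form a Horton set as $p$ runs through any one column. Put
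$$p'=p+\eps(\xi(p),\eta(p)).$$
Move each single point by $\eps$ times an arbitrary vector.

The conditions imposed on the displacement vectors are open. So we may assume that these vectors, in the coordinates of the ambient plane, are distinct and in general position. The orientation determinant of three moved points is then a polynomial in $\eps$ with nonzero quadratic term. Hence $P$ is in general position for all small $\eps>0$. Nonzero orientations, and containment in the interior of a convex hull, persist for small $\eps$. This gives (i).

Let $R$ be row $y$ of a cluster. Apply the affine map $(u_1,u_2)\mapsto(u_1,(u_2-m^y)/\eps)$ in the coordinates of that cluster. As $\eps\to0$, the moved row converges to its Horton set. By Theorem \ref{thm:horton}, $|H\cap R|\leq6$ for small $\eps$.

Suppose that $H$ contains four points of $R$ and a point $w$ off its line, say above it. Under the same affine map, $w'$ tends to infinity upwards with bounded abscissa. For small $\eps$, convex position forces the four corresponding points of the Horton set to form a $4$-cup. Theorem \ref{thm:horton} gives a point above this cup, and the corresponding point of $P$ lies inside the pentagon. This contradiction proves (ii) for rows. Columns are treated by exchanging the coordinates.

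Finally, if $H$ lies in one cluster but not in one row or column, then it is a weak hole by (i) and (ii).
\end{proof}

The rapid growth of the heights makes weak holes easy to describe. A column is called \emph{inner} for $H$ if it lies strictly between the leftmost and the rightmost column meeting $H$.

\begin{lemma}\label{lem:stair}
Let $H$ be a weak hole of $F$ with highest row $b$. Let $x$ be an inner column, and let $\langle x,y\rangle\in F$ with $y<b$. Then neither of the following occurs.
\begin{enumerate}[(i)]
 \item $H$ has a point in column $x$ below row $y$.
 \item $H$ has two points on opposite sides of column $x$, both in rows at most $y$ and not both in row $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Join a point of $H$ in row $b$ to a point of $H$ in one of the two extreme columns, chosen so that the segment meets the vertical line with abscissa $x$. All heights are positive, so it meets this line at height at least $m^b/(m-1)>m^y$. In either of the two cases, $\conv H$ also meets the line at a height less than $m^y$. Since the column is inner, $\langle x,y\rangle$ would be an interior point of $\conv H$.
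\end{proof}

\subsection{The tree pattern}
Arrange $\{1,\dots,m\}$ in a binary tree as follows. The root is a median. Its left and right subtrees are built in the same way on the smaller and the larger numbers. Thus every subtree is an interval of integers. We count every node as an ancestor of itself, and we define
$$F_1(m):=\{\langle x,y\rangle: x\leq y,\ \text{one of $x,y$ is an ancestor of the other}\}.$$
Every node has at most $1+\log_2m$ ancestors, so
\begin{equation}\label{eq:size}
 |F_1(m)|\leq m(1+\log_2m).
\end{equation}

\begin{proposition}[Four walls]\label{prop:twelve}
Every weak hole of $F_1(m)$ is covered by four lines, each of which is a row or a column. In particular, $\kappa(F_1(m))\leq12$.
\end{proposition}
\begin{proof}
Let $H$ be a weak hole with highest row $b$. We may assume that it has an inner column. Put $\beta=b-1$. No point of $H$ lies to the right of column $b$, so every inner column $x$ satisfies $x\leq\beta$.

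For an inner column $x$, let $g(x)$ be the largest $y\leq\beta$ with $\langle x,y\rangle\in F_1(m)$. By Lemma \ref{lem:stair}(i), every point of $H$ in column $x$ lies in row $b$ or in row $g(x)$.

Let $c(x)$ be the lowest common ancestor of $x$ and $\beta$, so that $x\leq c(x)\leq\beta$. If $c(x)=x$, then $g(x)=\beta$. Otherwise, $x$ lies in the left subtree of $c(x)$, while every $y$ with $c(x)<y\leq\beta$ lies in its right subtree. In this case $g(x)=c(x)$.

Call a point of $H$ \emph{low} if it lies in an inner column and below row $\beta$. We claim that all low points lie in one row. Suppose that there are low points in columns $x<x'$. They lie in the rows $c(x)<\beta$ and $c(x')<\beta$. There are three cases.
\begin{itemize}
 \item If $x'<c(x)$, then $x'$ also lies in the left subtree of $c(x)$. Hence $c(x')=c(x)$.
 \item If $x'=c(x)$, then $x'$ is an ancestor of $\beta$. So $g(x')=\beta$, which is a contradiction.
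 \item If $x'>c(x)$, then the two low points lie on opposite sides of column $c(x)$. Since $\langle c(x),\beta\rangle\in F_1(m)$, this contradicts Lemma \ref{lem:stair}(ii).
\end{itemize}
This proves the claim.

If $H$ has no point in row $\beta$ in an inner column, then it is covered by the two extreme columns, row $b$, and the row of the low points.

If $H$ has such a point, then Lemma \ref{lem:stair}(ii) shows that one of the two extreme columns contains no point of $H$ below row $\beta$. So $H$ is covered by the other extreme column, the rows $b$ and $\beta$, and the row of the low points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
Apply Lemma \ref{lem:perturb} to $P_0=F_1(m)$. The size is bounded by (\ref{eq:size}), and there is no $13$-hole by Proposition \ref{prop:twelve}. By (\ref{eq:support}), the $m$ points of the chain remain vertices of the convex hull.
\end{proof}

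\section{Many holes}\label{sec:lower}

We now deduce the lower bound from the following statement, which applies to any pattern.

\begin{proposition}\label{prop:circle}
Let $\ell\geq13$ and $s=\lfloor(\ell-1)/2\rfloor$. Let $F$ be a pattern of order $m$ with $\kappa(F)<\ell$. Then there is a set $P$ of at most $s|F|+1$ points in general position such that $h_\ell(P)=0$ and
$$h_k(P)\geq\Big(\frac{m-1}2\Big)^{\min\{k,s\}}\qquad\text{for all }3\leq k<\ell.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) assuming Proposition \ref{prop:circle}]
Take $F=F_1(m)$ with
$$m=\Big\lfloor\frac{n-1}{s(1+\log_2n)}\Big\rfloor.$$
Then $\kappa(F)\leq12<\ell$ by Proposition \ref{prop:twelve}, and $s|F|+1\leq n$ by (\ref{eq:size}).
\end{proof}

\subsection{The construction}
Let $v_1,\dots,v_s$ be points in cyclic order on the unit circle, with indices modulo $s$. Let $\tau_j$ be a unit tangent vector at $v_j$, and put
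$$u_j=v_j-\tfrac12(v_{j+1}+v_{j+2}).$$
The vector $u_j$ points out of the circle at $v_j$. The line $L_j=v_j+\R u_j$ separates $v_{j+1}$ from all $v_i$ with $i\neq j,j+1$.

For small $\delta>0$, let $K_j$ be the image of $F$ under the affine map
$$(p_1,p_2)\mapsto v_j+\delta p_1\tau_j+\delta^2p_2u_j.$$
If $\ell-1=2s$, let $P_0=K_1\cup\dots\cup K_s$. If $\ell-1=2s+1$, we add one more point $v_*$ of the unit circle, lying on none of the lines $L_j$.

Consider the coordinates of $K_j$. Each of the points $v_i$ with $i\neq j$, and the point $v_*$, has the form $v_j+\alpha\tau_j+\gamma u_j$ with $\alpha\neq0$ and $\gamma<0$. So every $w\in P_0\setminus K_j$ has coordinates
$$\Big(\frac{\alpha+O(\delta)}{\delta},\ \frac{\gamma+O(\delta)}{\delta^2}\Big)$$
for the corresponding $\alpha$ and $\gamma$. We fix $\delta$ so small that the following hold, in the coordinates of $K_j$, for every $j$ and every $w\in P_0\setminus K_j$.
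\begin{enumerate}[(a)]
 \item The abscissa of $w$ is not in $[1,m]$. The cluster $K_{j+1}$ lies on one side of the strip $[1,m]\times\R$, and the clusters $K_i$ with $i\neq j,j+1$ lie on the other side.
 \item The point $w$ has negative height, and it lies strictly below each line $z_xz_{x+1}$.
 \item If $q\in K_j$ and a column $x$ lies strictly between $w$ and $q$, then the segment $wq$ has negative height at abscissa $x$.
\end{enumerate}
Property (c) can be achieved because the absolute value of the slope of $wq$ tends to infinity as $\delta\to0$.

Let $P$ be the perturbation of $P_0$ given by Lemma \ref{lem:perturb}. We describe the holes of $P$ by the corresponding subsets of $P_0$.

\subsection{Holes meeting several clusters}

\begin{lemma}\label{lem:twofour}
Let $H$ be a hole of $P$ which is not contained in $K_j$. Then $|H\cap K_j|\leq4$. If $H$ meets both $K_{j+1}$ and some $K_i$ with $i\neq j,j+1$, then $|H\cap K_j|\leq2$.
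\end{lemma}
\begin{proof}
We work with the unperturbed points in the coordinates of $K_j$. Fix $w\in H\setminus K_j$. Call a column $x$ of $K_j$ inner if $x$ lies strictly between the least and the greatest abscissa of $H$.

Let $x$ be an inner column. Some $q\in H$ lies on the side of this column opposite to $w$. The segment $wq$ passes below $z_x$, by (c) if $q\in K_j$ and by (b) otherwise. By Lemma \ref{lem:perturb}(i), $z_x$ is not an interior point of $\conv H$. Therefore
\begin{equation}\label{eq:above}
 \conv H\text{ contains no point vertically above }z_x.
\end{equation}
In particular, an inner column contains at most one point of $H$. Any column contains at most three points of $H$, by (a) and Lemma \ref{lem:perturb}(ii).

Suppose that two points of $H\cap K_j$ lie on opposite sides of a column $x$. Both lie on or above the strictly convex graph containing the chain, so their segment passes above $z_x$. This contradicts (\ref{eq:above}). Hence $H\cap K_j$ occupies at most two columns.

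If two columns are occupied, the one nearer to $w$ is inner. So $|H\cap K_j|\leq1+3$. Under the additional assumption, every column is inner by (a), and $|H\cap K_j|\leq1+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:circle}]
We first show that every hole $H$ of $P$ has at most $\ell-1$ vertices. Let $J$ be the set of $j$ with $H\cap K_j\neq\emptyset$.
\begin{itemize}
 \item \textbf{Case 1.} $H$ is contained in one cluster. Then $|H|\leq\max\{6,\kappa(F)\}<\ell$ by Lemma \ref{lem:perturb}.
 \item \textbf{Case 2.} $H$ is not contained in one cluster, and $|J|\leq2$. Then $|H|\leq4+4+1<\ell$ by Lemma \ref{lem:twofour}.
 \item \textbf{Case 3.} $|J|\geq3$. By Lemma \ref{lem:twofour}, an index $j\in J$ contributes at most two vertices if $j+1\in J$, and at most four otherwise. There are at most $s-|J|$ indices of the second kind. So the clusters contribute at most $2|J|+2(s-|J|)=2s$ vertices. Counting $v_*$ when it is present, we get $|H|\leq\ell-1$.
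\end{itemize}

Next, choose two consecutive points of the chain in every cluster, and add $v_*$ when it is present. There are $(m-1)^s$ such choices. Consider the line through the pair chosen in $K_j$. By (\ref{eq:support}) and (b), it strictly separates the rest of $K_j$ from $P_0\setminus K_j$, and this remains true after the perturbation. So every chosen pair spans a side of the convex hull of the chosen points, and every unchosen point is outside one of these sides. For small $\delta$, the point $v_*$ is a vertex of the convex hull of the whole set. Hence the chosen points form an $(\ell-1)$-hole.

Finally, let $3\leq k<\ell$ and $t=\min\{k,s\}$. Fix the pairs in $K_{t+1},\dots,K_s$, and let the pairs in $K_1,\dots,K_t$ vary. From each of the resulting $(m-1)^t$ holes, select $k$ vertices which include the first point of each of the $t$ varying pairs. The selected vertices form a $k$-hole with at most two points in each cluster. So each $k$-hole is obtained at most $2^t$ times, and the proposition follows.
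\end{proof}

\section{Smaller patterns}\label{sec:small}

To prove Theorem \ref{thm:ackermann}, we replace the tree pattern by the recursive interval families of \cite{Yao,AS}.

For a pattern $F$ and $1\leq a\leq b\leq m$, consider the two partially ordered sets
\begin{align*}
 A(a,b)&=\{\langle x,y\rangle\in F: x\geq a,\ y\leq b\},\\
 B(a,b)&=\{\langle x,y\rangle\in F: x\leq a,\ y\leq b\}.
\end{align*}
The first is ordered by inclusion of the intervals $[x,y]$, and the second is ordered coordinatewise.

\begin{definition}
A pattern has \emph{frontier at most $w$} if all the sets $A(a,b)$ and $B(a,b)$ have at most $w$ maximal elements.
\end{definition}

\begin{lemma}\label{lem:frontier}
If $F$ has frontier at most $w$, then $\kappa(F)\leq12+2w$.
\end{lemma}
\begin{proof}
Let $H$ be a weak hole with highest row $b$, and let $o=\langle x_0,y_0\rangle$ be a point in its lowest row. At most twelve points of $H$ lie in its extreme rows and columns. Let $v=\langle x,y\rangle$ be any other point of $H$. By Lemma \ref{lem:stair}(i), $x\neq x_0$.

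Suppose that $x>x_0$. If $v$ is not maximal in $A(x_0+1,b-1)$, then $F$ has a point $\langle x',y'\rangle\neq v$ with $x_0<x'\leq x$ and $y\leq y'<b$. For $x'=x$ this contradicts Lemma \ref{lem:stair}(i). For $x'<x$ it contradicts Lemma \ref{lem:stair}(ii), applied to $o$ and $v$. So $v$ is maximal in $A(x_0+1,b-1)$.

In the same way, if $x<x_0$, then $v$ is maximal in $B(x_0-1,b-1)$. Hence there are at most $2w$ such points $v$.
\end{proof}

The frontier depends only on the order of the indices. So we may speak of patterns, and their frontiers, on any nonempty finite set of integers. A pattern is \emph{linked} if it contains $\langle x,y\rangle$ whenever $x<y$ are consecutive elements of this set.

The following \emph{splitting procedure} starts with the interval $I=\{1,\dots,m\}$.
\begin{quote}
Choose a nonempty set $D\subset I$ of \emph{separators} and a linked pattern $G$ on $D$. Output $G$. For each $x\in I\setminus D$, also output the pairs which join $x$ to the nearest separator on its left and to the nearest separator on its right, when these exist. Then repeat the procedure on each maximal interval of $I\setminus D$.
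\end{quote}

\begin{lemma}\label{lem:split}
If every pattern $G$ used in the procedure has frontier at most $w$, then the output $F$ is a linked pattern with frontier at most $w+2$.
\end{lemma}
\begin{proof}
Every index eventually becomes a separator, so $F$ contains the chain. The pair $\langle x,x+1\rangle$ is output at the first step at which $x$ or $x+1$ becomes a separator. So $F$ is linked.

Fix $a\leq b$. Let $I$ be the smallest interval of the procedure which contains both $a$ and $b$, and let $D$ and $G$ be its data. Then $[a,b]$ meets $D$. Let $d$ and $d'$ be the least and the greatest element of $[a,b]\cap D$. A pair of $F$ with both ends in $I$ is output at the step for $I$ or for a subinterval of $I$. Hence it either belongs to $G$ or has no element of $D$ strictly between its ends.

Consider $A(a,b)$. A member which is not in $G$ is dominated by $\langle a,d\rangle$, by $\langle d',b\rangle$, or by a pair of consecutive separators in $[a,b]$. The first two pairs belong to $F$, and pairs of the last kind belong to $G$. The members of $A(a,b)$ in $G$ have at most $w$ maximal elements. So $A(a,b)$ has at most $w+2$.

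Consider $B(a,b)$. Again, its members in $G$ have at most $w$ maximal elements. Let $\langle x,y\rangle$ be a member which is not in $G$.
\begin{itemize}
 \item Suppose that $x\notin I$. Then $e=\min I-1$ was a separator at an earlier step, and it was the nearest one on the left of $b$. So $\langle e,b\rangle\in F$, and this pair dominates $\langle x,y\rangle$.
 \item Suppose that $x\in I$. Let $y_0$ be the least element of $D\cap(a,b]$, or $y_0=b$ if this set is empty. Then $y\leq y_0$. The pair $\langle a,y_0\rangle$ has an end in $D$ and no element of $D$ strictly between its ends, so it belongs to $F$. It dominates $\langle x,y\rangle$.
\end{itemize}
Hence $B(a,b)$ also has at most $w+2$ maximal elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ackermann}]
Each $\lambda_r$ is nondecreasing, with $\lambda_r(1)=0$ and $1\leq\lambda_r(m)<m$ for $m\geq2$. By induction on $r$, we construct a linked pattern $F_r(m)$ on $\{1,\dots,m\}$, for every $m\geq1$, which has frontier at most $2r+1$ and satisfies
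\begin{equation}\label{eq:sizer}
 |F_r(m)|\leq C_r\,m(\lambda_r(m)+1).
\end{equation}

The tree pattern $F_1(m)$ is the output of the splitting procedure in which $D$ always consists of a median. So it has frontier at most $3$ by Lemma \ref{lem:split}, and (\ref{eq:sizer}) follows from (\ref{eq:size}).

To define $F_{r+1}(m)$, run the procedure with the following choices. If $I$ has $q\geq2$ elements, let $D$ consist of every $\lambda_r(q)$-th element of $I$. If $q=1$, let $D=I$. In both cases, let $G$ be a copy of $F_r(|D|)$. By Lemma \ref{lem:split}, the frontier of the output is at most $2r+3$.

For $q\geq2$ we have $|D|\leq q/\lambda_r(q)$. So each step outputs at most $(2C_r+2)q$ pairs, and it leaves intervals with at most $\lambda_r(q)$ elements. The recursion therefore has at most $\lambda_{r+1}(m)+1$ levels. The intervals on one level are disjoint, which proves (\ref{eq:sizer}) for $r+1$.

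By Lemma \ref{lem:frontier}, $\kappa(F_r(m))\leq4r+14<\ell$. The theorem follows from Proposition \ref{prop:circle}, applied to $F_r(m)$ with $m=\lfloor c\,n/\lambda_r(n)\rfloor$ for a small constant $c>0$.
\end{proof}

\section{Questions}\label{sec:questions}

Two points are left open. The assumption $\ell\geq13$ comes from the four walls in Proposition \ref{prop:twelve}, each of which may carry three vertices.

\begin{question}\label{q1}
Does Corollary \ref{cor:SZ} hold for $6\leq k\leq11$? In particular, can a set of $n$ points with no $7$-hole have $n^{3-o(1)}$ empty hexagons?
\end{question}

Theorem \ref{thm:ackermann} shows that the gap between our two bounds is extremely small for large $\ell$. We do not know whether it can be closed. By Proposition \ref{prop:circle}, patterns of linear size with bounded $\kappa$ would close it. This suggests the following problem.

\begin{question}\label{q2}
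Are there constants $\ell$ and $C$ such that, for every $m$, some set of at most $Cm$ points in general position has $m$ convex hull vertices and no $\ell$-hole?
\end{question}

\end{document}
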